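\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\intD}{\operatorname{int}\mathbb{D}}

\begin{document}

\title[A Short Proof of Spectral Invariance on Conic Manifolds]{A Short Proof of Spectral Invariance for Boundary Value Problems on Manifolds with Conical Singularities}
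\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lopes and Schrohe that the cone algebra of pseudodifferential boundary value problems is spectrally invariant on weighted $L_p$-Sobolev and Besov spaces. Testing a Fredholm operator on plane waves bounds its principal symbols from below, uniformly up to the conical point. It then suffices to check that the conormal symbol is injective, and no growth estimate for its inverse has to be extracted from the Fredholm property.
\end{abstract}

\maketitle

\section{Introduction}

The analysis of elliptic boundary value problems near conical points goes back to V.~A. Kondratiev \cite{Kon}; the monograph \cite{KMR} gives an account of it. E. Schrohe and B.-W. Schulze \cite{SSI,SSII} placed these problems and their parametrices in a pseudodifferential algebra, the cone algebra, modelled on the calculus of L. Boutet de Monvel \cite{BdM}. Its action on $L_p$-based spaces was worked out by S. Coriasco, E. Schrohe and J. Seiler \cite{CSS} on the basis of \cite{GrLp,GK}. P.~T.~P. Lopes and E. Schrohe \cite{LS} then showed that the algebra is spectrally invariant on these spaces.

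We give a short proof of their theorem, see Theorem \ref{thm:main}. It says that if an element of the cone algebra is invertible for one $1<p<\infty$ and one admissible integer Sobolev index $s$, then its inverse lies in the algebra, and it is invertible for all $p$ and all admissible real $s$. As in \cite{LS}, the essential step is to show that Fredholm operators are elliptic, see Theorem \ref{thm:fredholm}.

The proof in \cite{LS} is the only one we know of, and later work such as \cite{RSS} relies on it. It bounds the inverse of the conormal symbol along the whole weight line, using tensor product estimates and vector-valued Besov spaces. This bound loses a power of a logarithm. The loss is repaired by a second spectral invariance theorem, for parameter-dependent operators with slowly growing inverses, whose proof needs rates of convergence for concentrating wave packets. Two observations allow us to omit all these steps.
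\begin{enumerate}
\item One can test on plane waves with a fixed amplitude. A pseudodifferential operator acts on a plane wave through its symbol, without remainder. Along dyadic frequencies, the normalized Besov norm of the result converges to the $L_p$-norm of its amplitude, so nothing is lost.
\item The resulting lower bounds for the principal symbols are uniform up to the conical point. Hence the conormal symbol is parameter-elliptic before anything is known about its invertibility. In particular it has index zero, and it remains to exclude a smooth null vector, at one point of the weight line at a time.
\end{enumerate}
The auxiliary algebras with fractional orders used in \cite{LS} are not needed either. We neither use nor reprove the parameter-dependent theorem of that paper.

The outer frame of our argument, namely the reduction of orders and the final parametrix identity, is that of \cite{LS}. Translating test functions towards the tip, as in Lemma \ref{lem:limit}, is taken from there and from the boundaryless case of Schrohe and Seiler \cite{SSe}; see M. Kohr, V. Nistor and W.~L. Wendland \cite{KNW} for related $L_2$-results on cylindrical ends. Testing on oscillating functions is classical \cite{Hor}, and S. Rempel and B.-W. Schulze \cite{RS} used it to prove the necessity of ellipticity for Boutet de Monvel operators on $L_2$. Lemma \ref{lem:besov} is an asymptotically exact form of the familiar equivalence of Besov and $L_p$-norms on dyadic annuli, which also enters \cite{LeS,LS}. Truncated exponential solutions are a standard device for differential problems, see \cite{KMR}.

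The results that we quote from the two calculi are collected in Theorem \ref{thm:BdM} and Proposition \ref{prop:calculus}. They are older than \cite{LS}, and none of them draws a conclusion from invertibility or from the Fredholm property.

\section{The Boutet de Monvel algebra}

Throughout, $n\ge1$, $1<p<\infty$ and $\frac1p+\frac1{p'}=1$. Points of $\R^{n+1}_+$ are written $(y,x)$ with $y\in\R^n$ and $x>0$; the covariables are $(\eta,\xi)$. By $\cS(\R_+)$ we mean the restrictions to $\R_+$ of Schwartz functions. Functions may be vector-valued and symbols may be rectangular matrices; we omit the sizes from the notation. A function on the closed half-space acts on boundary data through its restriction to $x=0$.

Fix $\varphi_0\in C_c^\infty(\R^n)$ with $\varphi_0(\eta)=1$ for $|\eta|\le\frac54$ and $\varphi_0(\eta)=0$ for $|\eta|\ge\frac32$. Put $\varphi_l(\eta)=\varphi_0(2^{-l}\eta)-\varphi_0(2^{1-l}\eta)$ for $l\ge1$. The Besov space $B^\sigma_p(\R^n)$ has the norm
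\[
\|f\|_{B^\sigma_p}=\Big(\sum_{l\ge0}2^{l\sigma p}\|\varphi_l(D)f\|_{L_p}^p\Big)^{1/p}.
\]
For $\nu\in\{0,1\}$ we set
\[
Y_{p,\nu}=L_p(\R^{n+1}_+)\oplus B_p^{\nu-1/p}(\R^n),\qquad V_p=L_p(\R_+)\oplus\C,
\]
both normed as $\ell^p$-sums. The $L_2$-pairing identifies their duals with $Y_{p',1-\nu}$ and $V_{p'}$. The value $\nu=1$ is needed only for adjoints.

\begin{defn}
We denote by $\cB_\nu$ the set of classical Boutet de Monvel operators
\[
A=\begin{pmatrix}P_++G&K\\ T&S\end{pmatrix}
\]
of class zero on $\R^{n+1}_+$ such that $P$, $G$, $S$ have order $0$, $K$ has order $\nu$, $T$ has order $-\nu$, and $A=\Psi A\Psi$ for some $\Psi\in C_c^\infty(\overline{\R^{n+1}_+})$.
\end{defn}

Let us recall what this means \cite{Gr}. The operator $A$ is pseudodifferential in $y$. Its operator-valued symbol $a(y,\eta)$ maps $(v,c)\in\cS(\R_+)\oplus\C$ to
\begin{equation}\label{eq:symbol}
\begin{pmatrix}
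a_P(y,x,\eta,D_x)_+v+\int_0^\infty a_G(y,x,x',\eta)v(x')\,dx'+a_K(y,x,\eta)c\\[2pt]
\int_0^\infty a_T(y,x',\eta)v(x')\,dx'+a_S(y,\eta)c
\end{pmatrix}.
\end{equation}
The subscript $+$ indicates that one extends by zero, applies the operator and restricts to $x>0$. The symbol $a_P$ is classical of order zero, has the transmission property, and has a principal part $a_P^0$. All five functions can be taken to vanish for $y$ outside a compact set. The classical expansions of the other four give, for $|\eta|=1$ and $\lambda\to\infty$,
\begin{equation}\label{eq:principal}
\begin{aligned}
\lambda^{-1}a_G(y,\tfrac x\lambda,\tfrac{x'}\lambda,\lambda\eta)&\to a_G^0(y,x,x',\eta),&
\lambda^{-\nu}a_K(y,\tfrac x\lambda,\lambda\eta)&\to a_K^0(y,x,\eta),\\
\lambda^{\nu-1}a_T(y,\tfrac{x'}\lambda,\lambda\eta)&\to a_T^0(y,x',\eta),&
a_S(y,\lambda\eta)&\to a_S^0(y,\eta),
\end{aligned}
\end{equation}
in the Schwartz topology with respect to $y,x,x'$.

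The interior principal symbol is $\sigma_\psi(A)=a_P^0$. The boundary principal symbol $\sigma_\partial(A)(y,\eta)$ is the operator \eqref{eq:symbol} formed with $a_P^0(y,0,\eta,\xi)$, $a_G^0$, $a_K^0$, $a_T^0$, $a_S^0$. It is called invertible if it is bijective on $\cS(\R_+)\oplus\C$. By homogeneity, it is enough to check the invertibility of either symbol on unit covectors.

For a manifold $M$ with boundary we abbreviate
\[
\bH^s_p(M)=H^s_p(M)\oplus B_p^{s-1/p}(\partial M),\qquad \bC^\infty(M)=C^\infty(M)\oplus C^\infty(\partial M),
\]
omitting the vector bundles. For compact $X$, let $\cB^{m,d}(X,\R)$ be the space of classical Boutet de Monvel operators of order $m$ and class $d$ with parameter $\tau\in\R$. The parameter counts as one more tangential covariable. An element is parameter-elliptic if both of its principal symbols, formed in this sense, are invertible. The elements of $\cB^{-\infty,d}(X,\R)$ are the sums $\sum_{j\le d}\rho_j(\tau)\diag(\partial_x^j,1)$, where $\partial_x$ is a normal derivative and the $\rho_j$ have smooth integral kernels which are Schwartz functions of $\tau$.

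We shall use the following standard facts \cite{BdM,Gr,GrLp,GK,SSI}.

\begin{thm}\label{thm:BdM}
{\rm1)} Every $A\in\cB_\nu$ is bounded on $Y_{p,\nu}$, and $\sigma_\partial(A)(y,\eta)$ is bounded on $V_p$. The adjoint $A^*$ lies in $\cB_{1-\nu}$, and its principal symbols are the adjoints of those of $A$.

{\rm2)} Suppose that $a_P^0(y,0,\cdot)$ is invertible off the origin. Let $\eta\neq0$ and $b(\xi)=a_P^0(y,0,\eta,\xi)$. Then $b(D)_+$ and $b^{-1}(D)_+$ act continuously on $L_p(\R_+)$ and on $\cS(\R_+)$, and $b^{-1}(D)_+b(D)_+-1$ has an integral kernel in $\cS(\R_+\times\R_+)$.

{\rm3)} Let $a\in\cB^{m,d}(X,\R)$ and $s>d-1+\frac1p$. Then $a(\tau):\bH^s_p(X)\to\bH^{s-m}_p(X)$ is smooth in $\tau$, and it grows at most polynomially together with each derivative. If $a$ is parameter-elliptic, $d=\max\{m,0\}$ and $d'=\max\{-m,0\}$, then there is $b\in\cB^{-m,d'}(X,\R)$ with
\[
ab-1\in\cB^{-\infty,d'}(X,\R),\qquad ba-1\in\cB^{-\infty,d}(X,\R).
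\]
\end{thm}

\subsection{Lower bounds for the principal symbols}

The aim of this subsection is the following estimate. What matters later is that its constant is just the norm of $B$.

\begin{thm}\label{thm:local}
Let $A\in\cB_\nu$ and $\Phi,\Psi\in C_c^\infty(\overline{\R^{n+1}_+})$ with $A=\Psi A\Psi$ and $\Phi\Psi=\Phi$. Let $B$ be a bounded operator on $Y_{p,\nu}$ such that $BA-\Phi$ is compact.

{\rm1)} For $|\eta|=1$ and $w\in C_c^\infty(\R_+)\oplus\C$,
\[
\|\Phi(\cdot,0)\|_{L_p(\R^n)}\|w\|_{V_p}\le\|B\|\,\|\sigma_\partial(A)(\cdot,\eta)w\|_{L_p(\R^n,V_p)}.
\]

{\rm2)} If $\supp\Psi$ lies in the open half-space, then for every unit covector $\zeta\in\R^{n+1}$ and every constant vector $c$,
\[
\|\Phi\|_{L_p(\R^{n+1}_+)}|c|\le\|B\|\,\|\sigma_\psi(A)(\cdot,\zeta)c\|_{L_p(\R^{n+1}_+)}.
\]
\end{thm}

In the rest of this subsection, $|\eta|=1$, and $\lambda$ tends to infinity through the values $2^j$, $j\ge1$.

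\begin{lem}\label{lem:besov}
If $f_\lambda\to f$ in $\cS(\R^n)$ and $\sigma\in\R$, then $\lambda^{-\sigma}\|e^{i\lambda y\eta}f_\lambda\|_{B_p^\sigma}\to\|f\|_{L_p}$.
\end{lem}

\begin{proof}
For $l\ge1$, the function $\varphi_l$ is supported in $\frac58 2^l\le|\cdot|\le\frac32 2^l$ and equals $1$ on $\frac34 2^l\le|\cdot|\le\frac54 2^l$. It follows that, for $\lambda=2^j$ and all $l\ge0$, the function $\varphi_l(\cdot+\lambda\eta)-\delta_{lj}$ vanishes on the ball of radius $2^{\max\{j,l\}-3}$ about the origin. Each of its derivatives is bounded uniformly in $j$ and $l$. Its product with $\hat f_\lambda$ is therefore $O(2^{-N\max\{j,l\}})$ in $\cS(\R^n)$ for every $N$. Hence
\[
\|\varphi_l(D)(e^{i\lambda y\eta}f_\lambda)\|_{L_p}=\|\varphi_l(D+\lambda\eta)f_\lambda\|_{L_p}=\delta_{lj}\|f_\lambda\|_{L_p}+O(2^{-N\max\{j,l\}}).
\]
Choose $N>|\sigma|+1$, multiply by $2^{(l-j)\sigma}$ and take the $\ell^p$-norm in $l$.
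\end{proof}

For $w=(v,c)\in C_c^\infty(\R_+)\oplus\C$ we introduce the plane wave
\[
e_\lambda=e^{i\lambda y\eta}\kappa_\lambda w,\qquad\text{where }\kappa_\lambda(v,c)=\lambda^{1/p}\big(v(\lambda\,\cdot),\lambda^{-\nu}c\big).
\]

\begin{lem}\label{lem:wave}
For every $A\in\cB_\nu$ we have $\|Ae_\lambda\|_{Y_{p,\nu}}\to\|\sigma_\partial(A)(\cdot,\eta)w\|_{L_p(\R^n,V_p)}$.
\end{lem}

\begin{proof}
Since $a$ is the symbol of $A$,
\[
Ae_\lambda=e^{i\lambda y\eta}\kappa_\lambda f_\lambda(y),\qquad f_\lambda(y)=\kappa_\lambda^{-1}a(y,\lambda\eta)\kappa_\lambda w.
\]
On the first component, $e^{i\lambda y\eta}\kappa_\lambda$ is an isometry of $L_p$. To the second we can apply Lemma \ref{lem:besov} with $\sigma=\nu-\frac1p$. So it suffices to show that
\[
f_\lambda\to\sigma_\partial(A)(\cdot,\eta)w\quad\text{in }L_p(\R^{n+1}_+)\oplus\cS(\R^n).
\]
Conjugation by $\kappa_\lambda$ replaces $a_G$, $a_K$, $a_T$, $a_S$ by the left hand sides in \eqref{eq:principal}, so these four terms converge. The remaining term is
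\[
\frac1{2\pi}\int e^{ix\xi}a_P(y,\tfrac x\lambda,\lambda\eta,\lambda\xi)\hat v(\xi)\,d\xi,
\]
where $\hat v\in\cS(\R)$ because $v\in C_c^\infty(\R_+)$. The symbol under the integral tends pointwise to $a_P^0(y,0,\eta,\xi)$. As $|\eta|=1$, this symbol and its $\xi$-derivatives are bounded uniformly in $\lambda$. The integral thus converges pointwise, and two integrations by parts bound it by $C(1+x^2)^{-1}$. It vanishes for $y$ outside a fixed compact set, so it converges in $L_p$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
1) Multiplication by $\Phi$ or $\Psi$ belongs to $\cB_\nu$, so Lemma \ref{lem:wave} applies to these operators too. In particular $\Psi e_\lambda$ is bounded in $Y_{p,\nu}$. Its pairing with a test function tends to zero, by integration by parts in $y$. Test functions are dense in the dual space, hence $\Psi e_\lambda\to0$ weakly. The compact operator $BA-\Phi$ maps it to a null sequence, and therefore
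\begin{equation}\label{eq:test}
\|\Phi e_\lambda\|\le\|B\|\,\|Ae_\lambda\|+o(1).
\end{equation}
Now apply Lemma \ref{lem:wave} to both sides.

2) Here $K$, $T$, $S$ vanish and $\Psi G\Psi$ has a smooth kernel, which we absorb into $P$. With $z=(y,x)$, take instead $e_\lambda=(e^{i\lambda z\zeta}c,0)$. Again $\Psi e_\lambda\to0$ weakly, so \eqref{eq:test} holds. Moreover $Ae_\lambda=(e^{i\lambda z\zeta}a_P(z,\lambda\zeta)c,0)$, and $a_P(\cdot,\lambda\zeta)\to\sigma_\psi(A)(\cdot,\zeta)$ uniformly, with supports in $\supp\Psi$.
\end{proof}

\subsection{Inverses of parameter-elliptic families}

The next lemma is well known. We include the proof to make clear that no growth hypothesis is needed once parameter-ellipticity is available.

\begin{lem}\label{lem:family}
Let $d=\max\{m,0\}$, $d'=\max\{-m,0\}$, and let $a\in\cB^{m,d}(X,\R)$ be parameter-elliptic. Suppose that each $a(\tau)$ is injective on $\bC^\infty(X)$. Then $a(\tau):\bH_p^s(X)\to\bH_p^{s-m}(X)$ is invertible for all $\tau$ and all $s>d-1+\frac1p$, and $a^{-1}\in\cB^{-m,d'}(X,\R)$.
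\end{lem}

\begin{proof}
Take $b$ from Theorem \ref{thm:BdM}(3) and write $ab=1+\rho$. The parametrix shows that $a(\tau)$ is a continuous family of Fredholm operators, that their null spaces consist of smooth sections, and that they are invertible for large $|\tau|$. So every $a(\tau)$ has index zero and is injective, hence invertible.

For large $|\tau|$ we have $a^{-1}=b(1+\rho)^{-1}$, and $\partial_\tau a^{-1}=-a^{-1}(\partial_\tau a)a^{-1}$ for all $\tau$. Thus, for each $s$, the norms of $a^{-1}$ and of its derivatives grow at most polynomially. Applying $a(\tau)^{-1}$ in the first variable to the kernels of the coefficients $\rho_j(\tau)$ of $\rho$, we obtain smooth kernels which are again Schwartz functions of $\tau$. Hence $a^{-1}\rho\in\cB^{-\infty,d'}(X,\R)$, and $a^{-1}=b-a^{-1}\rho$ belongs to $\cB^{-m,d'}(X,\R)$.
\end{proof}

\section{The cone algebra of boundary value problems}

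We work in the setting of \cite{SSI,SSII}; it is also presented in \cite[Section 2]{CSS} and \cite[Section 3]{LS}. Let $\D$ be the compact $(n+1)$-dimensional manifold with corners obtained by stretching the conical points. Near these points it is a collar $[0,1[\,\times X$, where $X$ is a compact $n$-dimensional manifold with boundary, not necessarily connected. The collar variable $t$ is extended to a smooth positive function on $\intD=\D\setminus(\{0\}\times X)$. This is a manifold with boundary, and $\B$ denotes the closure of its boundary in $\D$. Hermitian vector bundles $E_0,E_1$ over $\D$ and $F_0,F_1$ over $\B$, of product form on the collar, are understood and mostly not displayed. The letters $\omega,\omega_j$ denote functions in $C_c^\infty([0,1[)$ equal to $1$ near $0$. As in \cite{CSS}, the length $k$ of the weight interval is a positive integer.

\subsection{Function spaces}

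For a weight $\gamma\in\R$ put $\beta=\frac{n+1}2-\gamma$. The variable $r=-\log t$ turns the collar into one half of the cylinder $\R\times X$. The space
\[
\bH_p^{s,\gamma}=\cH_p^{s,\gamma}(\D)\oplus\cB_p^{s-\frac1p,\gamma-\frac12}(\B)
\]
consists of the $u$ which are locally in $\bH^s_p$ on $\intD$ and for which $t^\beta\omega u$, written in the variable $r$, lies in $\bH_p^s(\R\times X)$. The norm of the latter space is invariant under translations in $r$. The inclusion $\bH_p^{s,\gamma}\subset\bH_p^{s',\gamma'}$ is continuous if $s\ge s'$ and $\gamma\ge\gamma'$, and compact if both inequalities are strict.

An asymptotic type $Q$ specifies a finite-dimensional space spanned by sections $\omega t^{-z}(\log t)^jv$ with $v\in\bC^\infty(X)$ and $\beta-k<\operatorname{Re}z<\beta$. Its sum with $\bigcap_{s,\varepsilon>0}\bH_p^{s,\gamma+k-\varepsilon}$ is a Fr\'echet space $\bC_Q^{\infty,\gamma}$, independent of $p$. For some $\varepsilon>0$ it embeds continuously in $\bH_q^{s,\gamma+\varepsilon}$ for all $s\in\R$ and $1<q<\infty$.

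\subsection{Operators and their symbols}

Formal adjoints on $\D$ refer to the scalar product of $\bH_2^{0,0}$, which identifies the dual of $\bH_p^{0,\gamma}$ with $\bH_{p'}^{0,-\gamma}$.

\begin{defn}\label{def:green}
A Green operator of class zero for the weights $(\gamma,\gamma')$ is an operator $\cG$ for which there are asymptotic types $Q,Q'$ such that
\begin{align*}
\cG&:\cH_p^{s,\gamma}(\D)\oplus\cB_p^{\sigma,\gamma-\frac12}(\B)\to\bC_Q^{\infty,\gamma'},&&s>-1+\tfrac1p,\\
\cG^*&:\cH_{p'}^{s,-\gamma'}(\D)\oplus\cB_{p'}^{\sigma,-\gamma'-\frac12}(\B)\to\bC_{Q'}^{\infty,-\gamma},&&s>-1+\tfrac1{p'},
\end{align*}
are continuous for all $\sigma\in\R$. A Green operator of class $d$ is a sum $\sum_{j\le d}\cG_j\diag(\partial_x^j,1)$ with $\cG_j$ of class zero.
\end{defn}

This notion does not depend on $p$, see \cite[Section 2]{CSS}. By the embeddings above, a Green operator of class $d$ is compact from $\bH_p^{s,\gamma}$, $s>d-1+\frac1p$, to every $\bH_q^{s',\gamma'}$.

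In the variable $r$, the Mellin operator with symbol $h(t,z)$ is given by
\begin{equation}\label{eq:mellin}
\big(t^\beta\op_M^{\gamma-\frac n2}(h)\,t^{-\beta}u\big)(r)=\frac1{2\pi}\int e^{ir\tau}h(e^{-r},\beta+i\tau)\hat u(\tau)\,d\tau.
\end{equation}

\begin{defn}
For $m\in\mathbb Z$ and $d\in\mathbb N_0$, the space $C^{m,d}(\D,\gamma,\gamma-m,k)$ consists of the operators
\begin{equation}\label{eq:cone}
\begin{split}
A={}&\omega_0t^{-m}\Big(\op_M^{\gamma-\frac n2}(h)+\sum_{l=0}^{k-1}t^l\op_M^{\gamma_l-\frac n2}(h_l)\Big)\omega_1\\
&+(1-\omega_2)A_\psi(1-\omega_3)+\cG
\end{split}
\end{equation}
with the following ingredients.
\begin{enumerate}
\item The symbol $h(t,z)$ is smooth up to $t=0$ and holomorphic in $z$. It belongs to $\cB^{m,d}(X,\R)$ on vertical lines, locally uniformly in $\operatorname{Re}z$.
\item We have $\gamma-l\le\gamma_l\le\gamma$, and $h_l(z)$ is a meromorphic smoothing Mellin symbol of class $d$ with a discrete asymptotic type. It has no pole on $\operatorname{Re}z=\frac{n+1}2-\gamma_l$ and belongs to $\cB^{-\infty,d}(X,\R)$ on that line.
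\item $A_\psi$ is a Boutet de Monvel operator of order $m$ and class $d$ on the double of $\D$, and $\cG$ is a Green operator of class $d$ for $(\gamma,\gamma-m)$.
\end{enumerate}
\end{defn}

On $\intD$ such an $A$ is a Boutet de Monvel operator, so it has principal symbols $\sigma_\psi(A)$ and $\sigma_\partial(A)$. We parametrize the weight line by $\tau\in\R$ and write the conormal symbol as
\[
\sigma_M(A)(\tau)=h(0,\beta+i\tau)+h_0(\beta+i\tau),\qquad\sigma_M(A)\in\cB^{m,d}(X,\R).
\]

\begin{defn}\label{def:elliptic}
Let $d\le\max\{m,0\}$ and $d'=\max\{-m,0\}$. The operator $A$ is elliptic if
\begin{enumerate}
\item[(E1)] $\sigma_\psi(A)$ and $\sigma_\partial(A)$ are invertible over $\intD$ and its boundary, and
\item[(E2)] $\sigma_M(A)(\tau)$ is invertible for every $\tau$, and $\sigma_M(A)^{-1}\in\cB^{-m,d'}(X,\R)$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:elliptic}
Condition (E2) is equivalent to
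\begin{enumerate}
\item[(E2$'$)] $\sigma_M(A)$ is parameter-elliptic, and each $\sigma_M(A)(\tau)$ is injective on $\bC^\infty(X)$.
\end{enumerate}
Indeed, (E2) implies (E2$'$) because principal symbols are multiplicative, and the converse is Lemma \ref{lem:family}. Compare \cite[Section 6.2.1]{HS}.
\end{rem}

The following properties of the calculus are due to Schrohe and Schulze \cite{SSI,SSII}, except that 2) is proved for $p\ne2$ in \cite[Section 2]{CSS} and 5) is taken from \cite[Section 6.4]{HS}.

\begin{prop}\label{prop:calculus}
Let $A\in C^{m,d}(\D,\gamma,\gamma-m,k)$.

{\rm1) (}Composition{\rm)} If $A_1\in C^{m_1,d_1}(\D,\gamma-m,\gamma-m-m_1,k)$, then
\[
A_1A\in C^{m+m_1,\max\{m+d_1,d\}}(\D,\gamma,\gamma-m-m_1,k).
\]
The symbols $\sigma_\psi$, $\sigma_\partial$ and $\sigma_M$ are multiplicative.

{\rm2) (}Continuity{\rm)} $A:\bH_p^{s,\gamma}\to\bH_p^{s-m,\gamma-m}$ is bounded for $s>d-1+\frac1p$.

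{\rm3) (}Pseudolocality{\rm)} If $\Phi,\Psi\in C_c^\infty(\intD)$ and $\Psi=1$ near $\supp\Phi$, then $(1-\Psi)A\Phi$ and $\Phi A(1-\Psi)$ are Green operators.

{\rm4) (}Parametrix{\rm)} If $A$ is elliptic, $d=\max\{m,0\}$ and $d'=\max\{-m,0\}$, then there is $B\in C^{-m,d'}(\D,\gamma-m,\gamma,k)$ such that $BA-1$ and $AB-1$ are Green operators of class $d$ and $d'$, respectively.

{\rm5) (}Order reductions{\rm)} For all $\mu\in\mathbb Z$, $\gamma\in\R$ and any pair of bundles over $\D$ and $\B$, there is an elliptic diagonal element of $C^{\mu,0}(\D,\gamma,\gamma-\mu,k)$, acting in these bundles, which maps $\bH_p^{s,\gamma}$ bijectively onto $\bH_p^{s-\mu,\gamma-\mu}$ for $s\ge\max\{\mu,0\}$.
\end{prop}

The usual shift in the product formula for conormal symbols does not appear in 1), since each factor is parametrized on its own weight line.

\subsection{Ellipticity and the Fredholm property}

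\begin{thm}\label{thm:fredholm}
Let $A\in C^{m,d}(\D,\gamma,\gamma-m,k)$ with $d=\max\{m,0\}$, and let $s\ge d$ be an integer. Then $A:\bH_p^{s,\gamma}\to\bH_p^{s-m,\gamma-m}$ is a Fredholm operator if and only if $A$ is elliptic.
\end{thm}

Elliptic operators are Fredholm by Proposition \ref{prop:calculus}(4). For the converse, choose order reductions
\[
\Lambda_0:\bH_p^{0,\gamma-s}\to\bH_p^{s,\gamma},\qquad\Lambda_1:\bH_p^{s-m,\gamma-m}\to\bH_p^{0,\gamma-s}
\]
of orders $-s$ and $s-m$. Since $s\ge d\ge m$, the composition rule gives
\begin{equation}\label{eq:reduction}
\tilde A=\Lambda_1A\Lambda_0\in C^{0,0}(\D,\gamma-s,\gamma-s,k).
\end{equation}
If $A$ is Fredholm, so is $\tilde A$. If $\tilde A$ satisfies (E1) and (E2$'$), so does $A$, because the symbols are multiplicative and those of $\Lambda_0$, $\Lambda_1$ are invertible. It therefore suffices to treat the case $m=d=s=0$.

In the next two subsections we accordingly fix $A\in C^{0,0}(\D,\gamma,\gamma,k)$ and a bounded operator $B$ on $\bH_p^{0,\gamma}$ such that $BA-1$ and $AB-1$ are compact. We identify $u$ with $t^\beta u$. This leaves the principal symbols unchanged and turns Mellin operators into the right hand side of \eqref{eq:mellin}.

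\subsection{Proof of the invertibility of the principal symbols}

\begin{prop}\label{prop:principal}
The operator $A$ satisfies {\rm(E1)}, and $\sigma_M(A)$ is parameter-elliptic.
\end{prop}

\begin{proof}
Fix a point of $\D$. Choose a chart around it with values in the closed half-space, in which the bundles are trivial and $\B$ corresponds to $x=0$. Let $\Theta\in C^\infty(\D)$ be supported in the chart and equal to $1$ on an open neighborhood $U$ of the point. If the point lies on $t=0$, we take the chart and $\Theta$ of product form and use $r$, instead of $t$, as one of the tangential variables $y$. In all cases, $B_U=\Theta B\Theta$ is a bounded operator on $Y_{p,0}$, by the definition of $\bH_p^{0,\gamma}$.

Let $\Phi,\Psi\in C_c^\infty(U\cap\intD)$ be real-valued with $\Psi=1$ near $\supp\Phi$. By pseudolocality we have, modulo compact operators,
\[
B_U(\Psi A\Phi)\equiv\Theta BA\Phi\equiv\Phi,\qquad(\Phi A\Psi)B_U\equiv\Phi AB\Theta\equiv\Phi.
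\]
So Theorem \ref{thm:local} applies to $\Psi A\Phi\in\cB_0$ and $B_U$ on $Y_{p,0}$. It also applies to $(\Phi A\Psi)^*\in\cB_1$ and $B_U^*$ on $Y_{p',1}$. Let $C$ be the larger of the norms of $B_U$ and $B_U^*$ on these spaces; it does not depend on $\Phi$ or $\Psi$. The first estimate of Theorem \ref{thm:local} for $\Psi A\Phi$ gives
\[
\int|\Phi(y,0)|^p\Big(C^p\|\sigma_\partial(A)(y,\eta)w\|_{V_p}^p-\|w\|_{V_p}^p\Big)dy\ge0.
\]
As $\Phi$ is arbitrary and the bracket is continuous in $y$, the bracket is nonnegative. We argue in the same way for the adjoint and, with $\Phi$ and $\Psi$ supported away from $\B$, for the interior symbol. For unit covectors, all vectors $c$ and all $w\in C_c^\infty(\R_+)\oplus\C$, the result is
\begin{align}
|c|&\le C|\sigma_\psi(A)c|,&|c|&\le C|\sigma_\psi(A)^*c|,\label{eq:interior}\\
\|w\|_{V_p}&\le C\|\sigma_\partial(A)w\|_{V_p},&\|w\|_{V_{p'}}&\le C\|\sigma_\partial(A)^*w\|_{V_{p'}}.\label{eq:boundary}
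\end{align}
Here \eqref{eq:interior} holds on $U\setminus\B$ and \eqref{eq:boundary} on $U\cap\B$, in both cases for $t>0$.

By \eqref{eq:mellin} and \eqref{eq:cone}, the principal symbols of $A$ for small $t$ are the parameter-dependent principal symbols of $h(t,\beta+i\tau)$, with $\tau$ the covariable of $r$. They are continuous up to $t=0$. Since $h_0$ is smoothing, their values at $t=0$ are the principal symbols of $\sigma_M(A)$. With this interpretation, \eqref{eq:interior} extends by continuity to all of $U$, and \eqref{eq:boundary} to all of $U\cap\B$.

An operator which is bounded below together with its adjoint is bijective, and $C_c^\infty(\R_+)\oplus\C$ is dense in $V_p$ and $V_{p'}$. Hence $\sigma_\psi(A)$ is invertible and $\sigma_\partial(A)$ is bijective on $V_p$, including at $t=0$.

Finally, $\sigma_\partial(A)$ is also bijective on $\cS(\R_+)\oplus\C$. Suppose that it maps $(v,c)\in V_p$ into this space. The singular Green and Poisson terms take values in $\cS(\R_+)$, so $b(D)_+v\in\cS(\R_+)$, with $b$ as in Theorem \ref{thm:BdM}(2). That statement then gives $v\in b^{-1}(D)_+b(D)_+v+\cS(\R_+)=\cS(\R_+)$.
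\end{proof}

\subsection{Proof of the injectivity of the conormal symbol}

Write $a=\sigma_M(A)$, and let $a(D)$ be the corresponding Fourier multiplier in $r$, acting on $\cS(\R,\bC^\infty(X))$. In this subsection $\|\cdot\|$ is the norm of $\bH_p^0(\R\times X)$.

\begin{lem}\label{lem:limit}
There is a constant $C$ such that $\|u\|\le C\|a(D)u\|$ for all $u\in C_c^\infty(\R,\bC^\infty(X))$.
\end{lem}

\begin{proof}
Write $h(t,z)=h(0,z)+t\tilde h(t,z)$ and note that $\gamma_0=\gamma$. On sections supported close enough to $t=0$, formula \eqref{eq:cone} reads $A=\omega_0a(D)+R$, where
\[
R=t\,\omega_0\op_M^{\gamma-\frac n2}(\tilde h)\omega_1+\sum_{l=1}^{k-1}t^l\omega_0\op_M^{\gamma_l-\frac n2}(h_l)\omega_1+\cG.
\]
The operator $R:\bH_p^{1,\gamma}\to\bH_p^{0,\gamma}$ is compact. Indeed, $\cG$ is compact, and the first term maps boundedly into $\bH_p^{1,\gamma+1}$. The $l$-th summand factors as
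\[
\bH_p^{1,\gamma}\hookrightarrow\bH_p^{0,\gamma_l}\to\bH_p^{1,\gamma_l+l}\hookrightarrow\bH_p^{0,\gamma},
\]
and one of the two inclusions is compact, because $\gamma_l<\gamma$ or $\gamma_l+l>\gamma$.

For large $j$, the translates $u_j=u(\cdot-j)$ are supported close to $t=0$. They are bounded in $\bH_p^{1,\gamma}$ and their supports leave every compact subset of $\intD$, so they tend weakly to zero. Hence $Ru_j\to0$ and $(BA-1)u_j\to0$ in $\bH_p^{0,\gamma}$, that is, $u_j=B\omega_0a(D)u_j+o(1)$. Translation invariance now gives
\[
\|u\|=\|u_j\|\le C\|a(D)u_j\|+o(1)=C\|a(D)u\|+o(1).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:injective}
If $\tau_0\in\R$, $v\in\bC^\infty(X)$ and $a(\tau_0)v=0$, then $v=0$.
\end{prop}

\begin{proof}
Choose $\phi\in C_c^\infty(]0,1[)$ with integral $1$. The functions $\phi_N=\phi*1_{[0,N]}$ equal $1$ on $[1,N]$, vanish outside $[0,N+1]$, and are uniformly bounded together with their derivatives. For $u_N=e^{i\tau_0r}\phi_N(r)v$ we have
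\[
a(\tau)\hat u_N(\tau)=\big(1-e^{-iN(\tau-\tau_0)}\big)\hat g(\tau),\qquad\hat g(\tau):=\hat\phi(\tau-\tau_0)\frac{a(\tau)v}{i(\tau-\tau_0)}.
\]
Since $a(\tau_0)v=0$, the last quotient is smooth, and $g\in\cS(\R,\bC^\infty(X))$. Thus
\[
a(D)u_N=g-e^{iN\tau_0}g(\cdot-N),
\]
and Lemma \ref{lem:limit} yields $\|u_N\|\le2C\|g\|$ for all $N$.

With respect to the scalar product of $L_2(\R\times X)\oplus L_2(\R\times\partial X)$, the dual of $\bH_p^0(\R\times X)$ is $L_{p'}\oplus B_{p'}^{1/p}$. This space contains $L_{p'}\oplus H^1_{p'}$ continuously, so the norm of $u_N$ in it is $O(N^{1/p'})$. Consequently
\[
(N-1)\|v\|^2_{L_2(X)\oplus L_2(\partial X)}\le(u_N,u_N)_{L_2\oplus L_2}=O(N^{1/p'}).
\]
As $1/p'<1$, this forces $v=0$.
\end{proof}

Propositions \ref{prop:principal} and \ref{prop:injective} give (E1) and (E2$'$). In view of Remark \ref{rem:elliptic}, Theorem \ref{thm:fredholm} is proved.

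\subsection{Spectral invariance of the cone algebra}

We can now prove the main theorem of \cite{LS}.

\begin{thm}\label{thm:main}
Let $m\in\mathbb Z$, $d=\max\{m,0\}$, $d'=\max\{-m,0\}$ and $A\in C^{m,d}_{E_0,F_0,E_1,F_1}(\D,\gamma,\gamma-m,k)$. Assume that
\begin{equation}\label{eq:map}
A:\begin{matrix}\cH_p^{s,\gamma}(\D,E_0)\\ \oplus\\ \cB_p^{s-\frac1p,\gamma-\frac12}(\B,F_0)\end{matrix}
\longrightarrow
\begin{matrix}\cH_p^{s-m,\gamma-m}(\D,E_1)\\ \oplus\\ \cB_p^{s-m-\frac1p,\gamma-m-\frac12}(\B,F_1)\end{matrix}
\end{equation}
is invertible for some $1<p<\infty$ and some integer $s\ge d$. Then
\[
A^{-1}\in C^{-m,d'}_{E_1,F_1,E_0,F_0}(\D,\gamma-m,\gamma,k).
\]
Moreover, \eqref{eq:map} remains invertible when $(s,p)$ is replaced by any $(s',q)$ with $1<q<\infty$ and real $s'>d-1+\frac1q$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:fredholm}, $A$ is elliptic. Let $B$ be a parametrix, so that $BA=1+R_0$ and $AB=1+R_1$ with Green operators $R_0$, $R_1$.

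We begin with the last assertion. If $u\in\bH_q^{s',\gamma}$ and $Au=0$, then $u=-R_0u\in\bH_p^{s,\gamma}$, so $u=0$. If $f\in\bH_q^{s'-m,\gamma-m}$, then $R_1f\in\bH_p^{s-m,\gamma-m}$, so $R_1f=Aw$ for some $w\in\bH_p^{s,\gamma}$. Now $w=BR_1f-R_0w$ also lies in $\bH_q^{s',\gamma}$, and $f=A(Bf-w)$.

We may therefore assume that $s=d$. The operator $\tilde A$ in \eqref{eq:reduction} is then invertible on $\bH_p^{0,\gamma-d}$ and elliptic of order and class zero. Choose a parametrix $\tilde B$ with $\tilde B\tilde A=1+\cG_0$ and $\tilde A\tilde B=1+\cG_1$, where $\cG_0$, $\cG_1$ are Green operators of class zero. Then
\[
\tilde A^{-1}=\tilde B-\cG_0\tilde B+\cG_0\tilde A^{-1}\cG_1.
\]
The last term satisfies Definition \ref{def:green}. Indeed, $\cG_1$ maps each of the domains occurring there continuously into $\bH_p^{0,\gamma-d}$, the operator $\tilde A^{-1}$ is bounded on this space, and $\cG_0$ maps it into a fixed space with asymptotics. The same reasoning applies to the adjoint $\cG_1^*(\tilde A^{-1})^*\cG_0^*$, with the dual space $\bH_{p'}^{0,d-\gamma}$ in the middle. Hence $\tilde A^{-1}\in C^{0,0}(\D,\gamma-d,\gamma-d,k)$.

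Finally, $\Lambda_0$ and $\Lambda_1$ have class zero and orders $-d$ and $d-m=d'$. By the composition rule, $A^{-1}=\Lambda_0\tilde A^{-1}\Lambda_1$ belongs to $C^{-m,d'}(\D,\gamma-m,\gamma,k)$.
\end{proof}

\end{document}
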